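# Decorated Dyck paths, labelled polyominoes, and the pmaj conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Adderio, Iraci and Vanden Wyngaerd conjectured that $\Delta_{h_m}\Delta'_{e_{n-k-1}}e_n$ enumerates decorated partially labelled Dyck paths by area and pmaj, and that $\Delta_{h_m}e_n$ does the same for labelled parallelogram polyominoes. Their decorated $q,t$-Schröder and $q,t$-Narayana theorems establish particular coefficients of these identities. We prove both conjectures. They follow from the case $r=1$ of a positive formula for $\Delta_{h_m}\Delta'_{e_{n-k-1}}e_n[X[r]_q]$, valid for all $r\ge1$. The main tool is a deformation of this formula by an extra parameter.

## Introduction

The shuffle theorem [4] expresses $\nabla e_n$ as a sum over labelled Dyck paths weighted by $(\mathsf{dinv},\mathsf{area})$. Through a bijection of Loehr and Remmel [20] it has a second form, with weights $(\mathsf{area},\mathsf{pmaj})$. Here $\mathsf{pmaj}$ is a labelled analogue of Haglund's bounce.

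The Delta conjecture [16] extends the first form to $\Delta_{h_m}\Delta'_{e_{n-k-1}}e_n$. For $m=0$, its scalar products with $e_ah_b$ and $h_ah_b$ were established by D'Adderio, Iraci and Vanden Wyngaerd [6]. The rise version was later proved for $m=0$ by D'Adderio and Mellit [9], and in general by Blasiak, Haiman, Morse, Pun and Seelinger [3]. Bai, Gu, Lin, Qiu and Zhang [2] recently proved the Theta conjecture of Interdonato and Iraci [18], and with it the valley version.

The main theorems of [6] also contain formulae of the second kind, with a bounce statistic. The authors conjectured that these are coefficients of $(\mathsf{area},\mathsf{pmaj})$ formulae for whole symmetric functions. The later theorems do not cover these conjectures, since a decorated rise now changes the exponent of $q$, and no suitable decorated Loehr–Remmel bijection is available. As far as we know, both conjectures have remained open.

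We prove them here, with $e_n$ replaced more generally by $e_n[X[r]_q]$. The proof uses neither the shuffle theorem nor any Delta theorem. Its main inputs are the five-term relation of Garsia and Mellit [14] and the formula of Carlsson and Mellit [5] for $\nabla$ on the Cauchy kernel.

Part 1 contains the definitions (Section 1), the conjectures (Section 2) and the results (Section 3). Part 2 treats the symmetric functions (Section 4) and the combinatorics (Sections 5 and 6), and then compares them (Section 7). One elementary lemma is left to the Appendix.

# Part 1. Definitions and results

## 1. Background and definitions

### 1.1. Symmetric functions

We use plethystic notation. Put
$$M=(1-q)(1-t),\qquad [r]_q=\frac{1-q^r}{1-q},\qquad (a;q)_j=\prod_{i=0}^{j-1}(1-aq^i),$$
$$\mathsf E[A]=\sum_{n\ge0}e_n[A],\qquad \mathsf H[A]=\sum_{n\ge0}h_n[A].$$
Both series turn sums of alphabets into products.

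For a cell $c$ of a partition $\mu$, with co-arm $a'$ and co-leg $l'$, let $\chi_c=q^{a'}t^{l'}$, and let $B_\mu=\sum_{c\in\mu}\chi_c$. On the modified Macdonald basis,
$$\nabla\widetilde H_\mu=\Big(\prod_{c\in\mu}\chi_c\Big)\widetilde H_\mu,\qquad \Delta_f\widetilde H_\mu=f[B_\mu]\widetilde H_\mu,\qquad \Delta'_f\widetilde H_\mu=f[B_\mu-1]\widetilde H_\mu .$$
We have $\Delta_{e_i}=\Delta'_{e_i}+\Delta'_{e_{i-1}}$, and $\Delta'_{e_n}$ vanishes in degree $n\ge1$.

### 1.2. Decorated partially labelled paths

For $r=1$ the objects below are those of [16], and pmaj is that of [20, 6].

**Definition 1.1.** Let $r,N\ge1$. An *$r$-path of size $N$* is a sequence $(L_{2-r},\dots,L_N)$ of finite sets of nonnegative integers, called *labels*, such that:

- $0\notin L_i$ for $i\le1$;
- the heights $\eta_i=\sum_{j\le i}|L_j|$ satisfy $\eta_i\ge i$ for $1\le i\le N$, and $\eta_N=N$.

We draw it as a lattice path from $(1-r,0)$ to $(N,N)$, weakly above the line $y=x$. The north steps on the line $x=i-1$ carry the elements of $L_i$, increasing upwards. The number
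$$a_i=\eta_i-\max(i,0)$$
counts the whole squares of column $i$ that lie below the path and above both the diagonal and the horizontal axis.

**Definition 1.2.** A *fall* is an index $1\le i<N$ with $L_{i+1}=\varnothing$. A *decorated $r$-path* $D$ is an $r$-path together with a set $S$ of falls, and
$$\mathsf{area}(D)=\sum_{i\notin S}a_i .$$
We write $\mathsf{PLD}_r(m,n)^{\ast k}$ for the set of decorated $r$-paths with $m$ zero labels, $n$ positive labels and $|S|=k$. The monomial $x^D$ is the product of $x_\ell$ over all occurrences of positive labels $\ell$.

For $r=1$ one usually decorates rises. A Dyck path crosses each line $y=x+a$ vertically as often as horizontally, and matching these crossings turns decorated rises into decorated falls with the same area [6, §1.2.2]. So $\mathsf{PLD}_1(m,n)^{\ast k}$ is the set $\mathsf{PLD}(m,n)^{\ast k}$ of [6].

**Definition 1.3.** Let $C_1$ be the multiset union of the $L_i$ with $i\le1$, and let $p_1=\max C_1$. For $2\le i\le N$, form $C_i$ from $C_{i-1}$ by deleting one copy of $p_{i-1}$ and adding $L_i$. Let $p_i$ be the largest element of $C_i$ not exceeding $p_{i-1}$, or $\max C_i$ if there is none. The *parking word* is $p_1\cdots p_N$, and
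$$\mathsf{pmaj}(D)=\mathsf{maj}(p_N\cdots p_1)=\sum_{i=1}^N\#\{j<i: p_j<p_{j+1}\}.$$

For example, take the $1$-path $(\{1,3\},\{0,2\},\varnothing,\{3\},\varnothing)$ with $S=\{2\}$. It has $(a_i)=(1,2,1,1,0)$ and area $3$. Its parking word is $32103$, so its pmaj is $1$.

### 1.3. Labelled parallelogram polyominoes

We follow [6, §1.2.5]. An element $P$ of $\mathsf{LPP}(a,b)$ consists of an upper and a lower lattice path from $(0,0)$ to $(a,b)$ that meet only at their endpoints. The north steps of the upper path carry positive labels, strictly increasing up each column, which define $x^P$. The area is the number of enclosed squares.

The parking word $p_1\cdots p_{a+b-1}$ is computed as in Definition 1.3, with the following sets. The set $L_1$ consists of the labels in the first column. For $i\ge2$, the set $L_i$ is empty if the $i$-th step of the lower path goes north. If that step goes east, $L_i$ consists of $0$ and the labels in the column of that step. Finally,
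$$\mathsf{pmaj}(P)=\mathsf{maj}(p_{a+b-1}\cdots p_1)+a+b-1.$$

## 2. Conjectures

### 2.1. The conjectures with pmaj

**Conjecture 2.1** ([6, §2.3]). For $m\ge0$ and $n>k\ge0$,
$$\Delta_{h_m}\Delta'_{e_{n-k-1}}e_n=\sum_{D\in\mathsf{PLD}_1(m,n)^{\ast k}}q^{\mathsf{area}(D)}t^{\mathsf{pmaj}(D)}x^D.$$

**Conjecture 2.2** ([6, §2.4]). For $m\ge0$ and $n\ge1$,
$$(qt)^{m+n}\Delta_{h_m}e_n=\sum_{P\in\mathsf{LPP}(m+1,n)}q^{\mathsf{area}(P)}t^{\mathsf{pmaj}(P)}x^P.$$

### 2.2. State of the art

These are the earlier cases known to us.

| Conjecture | Conditions | Reference |
|---|---|---|
| 2.1 | $m=k=0$ | [20] with [4]; see also [11] |
| 2.1 | $m=0$ and $\langle\cdot,e_{n-d}h_d\rangle$ | [6, §3.1] |
| 2.1 | $k=n-1$ and $\langle\cdot,e_n\rangle$ | [1], [6, §3.2] |
| 2.2 | $\langle\cdot,e_n\rangle$ | [1], [6, §3.2] |

Related results are a bounce formula for the Schröder coefficients with arbitrary $m$ [7], and an undecorated pmaj formula for $\nabla^je_n$ due to D'Adderio and Sgubin [12].

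## 3. Results

### 3.1. A Delta theorem with pmaj

**Theorem 3.1.** For $r\ge1$, $m\ge0$ and $n>k\ge0$,
$$\Delta_{h_m}\Delta'_{e_{n-k-1}}e_n\!\left[X\frac{1-q^r}{1-q}\right]=\sum_{D\in\mathsf{PLD}_r(m,n)^{\ast k}}q^{\mathsf{area}(D)}t^{\mathsf{pmaj}(D)}x^D .$$
In particular, Conjecture 2.1 holds.

**Theorem 3.2.** Conjecture 2.2 holds.

Both theorems are proved in Section 7.2.

As explained in [6, §3.1], the $(\mathsf{area},\mathsf{pbounce})$ form of the decorated $q,t$-Schröder theorem is the scalar product with $e_{n-d}h_d$ of the case $r=1$, $m=0$. The parameter $r$ has a counterpart there too. Up to powers of $t$, the refined Schröder and Narayana enumerators of [6, §4.3, §7.3] are scalar products of $\Delta_{h_a}\Delta_{e_b}e_n[X[r]_q]$ with $h_n$ and with $e_n$. Theorem 3.1 gives every monomial coefficient of these functions.

**Example 3.3.** Take $r=m=k=1$ and $n=2$. The paths with monomial $x_1x_2$ are
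$$(\{1,2\},\varnothing,\{0\}),\quad(\{1,2\},\{0\},\varnothing),\quad(\{2\},\{0,1\},\varnothing),\quad(\{1\},\{0,2\},\varnothing).$$
Their weights are $1,q,1,t$, and indeed $\langle\Delta_{h_1}e_2,h_1^2\rangle=2+q+t$.

Comparing the case $r=1$ with the extended Delta theorem [3], which gives the same symmetric function with weights $q^{\mathsf{dinv}}t^{\mathsf{area}}$, we obtain a decorated version of the Loehr–Remmel theorem.

**Corollary 3.4.** On the elements of $\mathsf{PLD}(m,n)^{\ast k}$ with a given multiset of labels, the pairs $(\mathsf{dinv},\mathsf{area})$ and $(\mathsf{area},\mathsf{pmaj})$ have the same distribution.

### 3.2. A deformed identity

Let $u,z$ be new variables, and set
$$U=\frac{1-u}{M},\qquad A_g=\frac{1-uq^g}{1-q}\quad(g\ge0).$$
For $r\ge0$ define
$$F_r(X;y)=\mathsf H[yU]\,\mathsf E[zyU]\sum_{m\ge0}\sum_{n\ge k\ge0}(uy)^mz^k\,\Delta_{h_m}\Delta_{e_{n-k}}e_n\big[X(U+u[r]_q)\big].$$

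Now fix $d\ge0$. We call the positive integers *sites*, and give them the weights
$$(\xi_1,\xi_2,\dots)=(x_d,\dots,x_1,y,\;tx_d,\dots,tx_1,ty,\;t^2x_d,\dots).$$
A site of weight $t^ax_\ell$ has *label* $\ell$, and a site of weight $t^ay$ has label $0$. Define
$$Z_r(x_1,\dots,x_d;y)=\sum_{(j_s)}\ \prod_{s\ge1}h_{j_s}[\xi_sA_{g_s}]\;\mathsf E[z\xi_sA_{g_s}],\qquad g_s=j_{s-1}+\dots+j_{s-d}. \tag{3.1}$$
The sum is over finitely supported sequences $(j_s)_{s\ge1}$ of nonnegative integers, with the conventions $j_0=r$ and $j_s=0$ for $s<0$.

With $X=x_1+\dots+x_d$, both $F_r$ and $Z_r$ are power series in $x_1,\dots,x_d,y$ over the domain $\mathbb Q(q)((t))[u,z]$.

**Theorem 3.5.** For all $r,d\ge0$, we have $Z_r(x_1,\dots,x_d;y)=F_r(x_1+\dots+x_d;y)$.

The proof is in Section 7.1. Theorem 3.1 comes from $u=1$. The reason for deforming is that the case $r=0$ reads $1=1$ when $u=1$, whereas for generic $u$ it determines all the other cases.

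### 3.3. Open problems

Our proof of Corollary 3.4 is not bijective, and a bijection would be of interest. The decorated $q,t$-Schröder theorem of [6] also has a third form, with $\mathsf{bounce}$ in place of $\mathsf{pbounce}$. We do not have a labelled version of that form.

# Part 2. Proofs

## 4. Symmetric functions

### 4.1. Basic identities

For a scalar $v$, let $\mathcal P_v$ be multiplication by $\sum_nv^ne_n[X/M]$. Thus $\mathcal P_{-v}^{-1}$ is multiplication by $\sum_nv^nh_n[X/M]$. Put
$$\mathcal T_v=\sum_nv^nh_n^\perp,\qquad \Delta(v)=\sum_nv^n\Delta_{e_n},\qquad \widetilde{\mathcal P}_v=\nabla\mathcal P_v\nabla^{-1},\qquad \widetilde{\mathcal T}_v=\nabla^{-1}\mathcal T_v\nabla.$$
For a variable $x$ we have $\mathcal T_xf[X]=f[X+x]$. Finally, let
$$\mathcal D_z\widetilde H_\mu=\prod_{c\in\mu}(z+\chi_c)\,\widetilde H_\mu .$$
In degree $n$ we have $\mathcal D_z=\sum_kz^k\Delta_{e_{n-k}}=z^n\Delta(1/z)$. Identities are read degree by degree in $X$ and coefficientwise in the formal variables.

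We use the following standard facts [13, 21], where $w_\mu$ is the squared norm of $\widetilde H_\mu$ for the star scalar product:
$$\mathsf E\Big[\frac{XY}M\Big]=\sum_\mu\frac{\widetilde H_\mu[X]\widetilde H_\mu[Y]}{w_\mu},\qquad \widetilde H_{(r)}=(q;q)_r\,h_r\Big[\frac X{1-q}\Big], \tag{4.1}$$
$$\nabla e_n[X/M]=h_n[X/M],\quad\text{that is,}\quad\nabla\mathcal P_v1=\mathcal P_{-v}^{-1}1. \tag{4.2}$$
We also use Macdonald–Koornwinder reciprocity, which holds for all partitions, including the empty one:
$$\frac{\widetilde H_\mu[1+u(MB_\nu-1)]}{\prod_{c\in\mu}(1-u\chi_c)}=\frac{\widetilde H_\nu[1+u(MB_\mu-1)]}{\prod_{c\in\nu}(1-u\chi_c)}. \tag{4.3}$$

With our signs, the five-term relation of Garsia and Mellit [14] and its adjoint for the star scalar product read
$$\Delta(v)^{-1}\mathcal T_x\Delta(v)\mathcal T_x^{-1}=\widetilde{\mathcal T}_{vx},\qquad \mathcal P_x^{-1}\Delta(v)\mathcal P_x\Delta(v)^{-1}=\widetilde{\mathcal P}_{vx}. \tag{4.4}$$
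Clearing the inverses, setting $v=1/z$ and rescaling by degree, we get
$$\mathcal T_x\mathcal D_z=\mathcal D_z\widetilde{\mathcal T}_x\mathcal T_{zx},\qquad \mathcal D_z\mathcal P_x=\mathcal P_{zx}\widetilde{\mathcal P}_x\mathcal D_z. \tag{4.5}$$

### 4.2. Consequences of the five-term relation

**Lemma 4.1.** We have $\mathcal D_z\mathcal P_a\mathcal P_b^{-1}1=\mathcal P_{za}\nabla\,\mathcal P_a\mathcal P_b^{-1}\mathcal P_{-zb}1$.

*Proof.* By (4.5) and $\mathcal D_z1=1$, the left side is $\mathcal P_{za}\widetilde{\mathcal P}_a\widetilde{\mathcal P}_b^{-1}\mathcal P_{zb}^{-1}1$. By (4.2), $\mathcal P_{zb}^{-1}1=\nabla\mathcal P_{-zb}1$. ∎

The next lemma is the key identity of [6, §4.2.2]. It has a short derivation from Lemma 4.1.

**Lemma 4.2.** For $r\ge0$,
$$\widetilde{\mathcal P}_x\widetilde H_{(r)}=\mathcal P_{-tx}^{-1}\sum_{j\ge0}\frac{x^j}{(q;q)_j}\widetilde H_{(r+j)}.$$

*Proof.* We have $\mathcal P_{-t}\mathcal P_{-1}^{-1}1=\mathsf H[X/(1-q)]=\sum_s\widetilde H_{(s)}/(q;q)_s$. So Lemma 4.1 with $(a,b,z)=(-t,-1,x)$ gives
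$$\sum_{s\ge0}\frac{\prod_{i=0}^{s-1}(x+q^i)}{(q;q)_s}\widetilde H_{(s)}=\mathcal P_{-tx}\widetilde{\mathcal P}_x\sum_{r\ge0}\frac{q^{\binom r2}}{(q;q)_r}\widetilde H_{(r)}.$$
By the $q$-binomial theorem, the left side equals
$$\sum_{r,j\ge0}\frac{q^{\binom r2}x^j}{(q;q)_r(q;q)_j}\widetilde H_{(r+j)}.$$
Now compare the terms whose degree in $X$ exceeds their degree in $x$ by $r$. ∎

Define a linear map $\Phi$, with values in symmetric series, by
$$\Phi\widetilde H_\nu=\prod_{c\in\nu}(1-u\chi_c)\cdot\mathsf E[X(U+uB_\nu)].$$

**Lemma 4.3.** We have
$$\mathcal T_x\Phi=\mathsf E[xU]\,\Phi\,\Delta(ux),\qquad \Phi\mathcal P_v=\mathsf E[vU]\,\Delta(uv)\,\Phi,\qquad \widetilde{\mathcal T}_x\Phi=\Phi\widetilde{\mathcal P}_x .$$

*Proof.* Replacing $X$ by $X+x$ multiplies $\Phi\widetilde H_\nu$ by $\mathsf E[xU]\,\mathsf E[uxB_\nu]$. This is the first identity.

Since $M(U+uB_\nu)=1+u(MB_\nu-1)$, equations (4.1) and (4.3) give
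$$\Phi f=\sum_\mu\frac{\widetilde H_\mu[X]}{w_\mu}\prod_{c\in\mu}(1-u\chi_c)\;f[M(U+uB_\mu)]$$
for $f=\widetilde H_\nu$, and hence for all $f$. Replacing $f$ by $\mathcal P_vf$ multiplies the term of index $\mu$ by $\mathsf E[vU]\,\mathsf E[uvB_\mu]$. This is the second identity.

We now move $\Phi$ through a commutator, in which the scalar factors cancel. By (4.4),
$$\widetilde{\mathcal T}_{uvx}\Phi=\Delta(uv)^{-1}\mathcal T_x\Delta(uv)\mathcal T_x^{-1}\Phi=\Phi\,\mathcal P_v^{-1}\Delta(ux)\mathcal P_v\Delta(ux)^{-1}=\Phi\widetilde{\mathcal P}_{uvx}.$$
Comparing coefficients of powers of $x$ gives the third identity. ∎

Replacing $v$ by $-v$ in the second identity and inverting, we obtain
$$\Phi\mathcal P_{-v}^{-1}=\mathsf H[vU]\,\Delta(-uv)^{-1}\Phi. \tag{4.6}$$

### 4.3. A recursion for $F_r$

Put $K_r=\mathsf E[X(U+u[r]_q)]$. Then $\Phi\widetilde H_{(r)}=(u;q)_rK_r$, and
$$F_r(X;y)=\mathsf H[yU]\,\mathsf E[zyU]\,\Delta(-uy)^{-1}\mathcal D_zK_r .$$
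We will also need
$$U+u[r]_q=A_r+tU,\qquad h_j[A_r]=\frac{(uq^r;q)_j}{(q;q)_j}=\frac{(u;q)_{r+j}}{(u;q)_r(q;q)_j}. \tag{4.7}$$

**Proposition 4.4.** For $r\ge0$,
$$F_r(X+x;0)=\mathsf E[zxA_r]\sum_{j\ge0}h_j[xA_r]\,F_{r+j}(X;tx). \tag{4.8}$$
Moreover,
$$F_0(X;y)=\big(\mathcal P_z\nabla\,\mathcal P_1\mathcal P_u^{-1}\mathcal P_{-zu}1\big)[X+y]. \tag{4.9}$$

*Proof.* By (4.5),
$$F_r(X+x;0)=\mathcal T_x\mathcal D_zK_r=\mathsf E[zx(U+u[r]_q)]\;\mathcal D_z\widetilde{\mathcal T}_xK_r. \tag{4.10}$$
By Lemmas 4.3 and 4.2, followed by (4.6) and (4.7),
$$\widetilde{\mathcal T}_xK_r=\frac{\Phi\widetilde{\mathcal P}_x\widetilde H_{(r)}}{(u;q)_r}=\mathsf H[txU]\,\Delta(-utx)^{-1}\sum_{j\ge0}h_j[xA_r]K_{r+j}.$$
Substitute this in (4.10), and split the scalar factor there as $\mathsf E[zxA_r]\,\mathsf E[ztxU]$. This gives (4.8).

For $r=0$, we can instead use (4.2) and (4.6):
$$\widetilde{\mathcal T}_yK_0=\Phi\widetilde{\mathcal P}_y1=\Phi\mathcal P_{-y}^{-1}1=\mathsf H[yU]\,\Delta(-uy)^{-1}K_0.$$
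So (4.10) becomes $(\mathcal D_zK_0)[X+y]=F_0(X;y)$. Since $K_0=\mathcal P_1\mathcal P_u^{-1}1$, Lemma 4.1 gives (4.9). ∎

At $u=1$, equation (4.8) is closely related to the identities for $h_j^\perp$ in [8, 10].

## 5. Combinatorics of decorated paths

### 5.1. A product formula

In this subsection we allow $S$ to contain $N$ in addition to falls, and we set $L_{N+1}=\varnothing$. Let
$$\widehat G_r=1+\sum_D y^{\#\{\text{zero labels of }D\}}\,z^{|S|}\,q^{\mathsf{area}(D)}t^{\mathsf{pmaj}(D)}x^D,$$
where $D$ runs over the $r$-paths of all sizes with labels at most $d$, decorated in this wider sense.

The factorisation below is in the spirit of the product formulae of [20] and of the schedule formulae for decorated valleys [17, 19]. It uses the following lemma, which is proved in the Appendix.

**Lemma 5.1.** For $g\ge0$,
$$\sum_{b=0}^ge_b\big[[g]_q\big]\prod_{i=0}^{b-1}\frac{\alpha+\beta q^i}{1-\beta q^i}=\frac{(-\alpha;q)_g}{(\beta;q)_g}.$$

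**Proposition 5.2.** For $r\ge1$, we have $\widehat G_r=Z_r(x_1,\dots,x_d;y)\big|_{u=1}$.

*Proof.* **Step 1: paths as histories.** Think of labels as cars, with cars of equal label indistinguishable. Cars enter a waiting area through *gates*. Each gate opens once and admits at most one car of each label. Consider the following process.

1. First, $r$ gates open in turn, and none of them admits the label $0$. We assign these gates to the index $0$.
2. Then the sites $1,2,\dots$ are visited in order. At a site $s$ of label $\ell$, we park cars of label $\ell$ one at a time, as long as one is waiting. After each parking, either the parked car is *marked*, or a new gate opens and is assigned to $s$.

A *history* is a complete run of this process involving finitely many cars. The history without cars accounts for the term $1$ of $\widehat G_r$.

Given a history with $N\ge1$ cars, let $L_{2-r},\dots,L_1$ be the sets admitted by the initial gates. If the $i$-th parked car is marked, put $i\in S$ and $L_{i+1}=\varnothing$. Otherwise let $L_{i+1}$ be the set admitted by the gate that follows it. The cars waiting just before the $i$-th parking form the multiset $C_i$, and $\eta_i\ge i$ says exactly that $C_i\neq\varnothing$. So this is a bijection onto the decorated paths in $\widehat G_r$.

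The labels of the sites decrease cyclically. Hence the $i$-th parked car is $p_i$, and the power of $t$ in the weight of its site is the number of ascents of $p_1\cdots p_i$. The weight of $D$, apart from the power of $q$, is therefore the product of $\xi_s$ for each car parked at $s$ and $z$ for each mark.

For $i\notin S$, exactly $a_i$ cars are waiting just before the gate of $L_{i+1}$ opens. No car waits before the first gate. Hence
$$\mathsf{area}(D)=\sum_{\text{gates}}\#\{\text{cars waiting just before the gate opens}\}. \tag{5.1}$$

**Step 2: separating the sites.** Fix the numbers $j_s$ of gates assigned to the sites, with $j_0=r$. Let $s$ be a site of label $\ell$. The previous site with this label, if there is one, is $s-d-1$, and no car $\ell$ is waiting when we leave it. So the cars parked at $s$ are exactly the cars $\ell$ admitted by the $g_s$ gates of $s-d,\dots,s-1$ and by the $j_s$ gates of $s$.

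The *record* of $s$ consists of two items:

- the subset of those $g_s$ earlier gates that admit a car $\ell$;
- for each successive parking at $s$, one of three outcomes: a mark, a gate admitting $\ell$, or a gate not admitting $\ell$.

A record satisfies two conditions. Exactly $j_s$ outcomes are gates. Also, the number of waiting cars $\ell$, which starts at the size of the subset, reaches $0$ for the first time at the end of the list. In particular, the list is empty if the subset is.

Conversely, choose such a record independently for every site. For a gate of a site $s'\ge1$, each label occurs exactly once among the sites $s',\dots,s'+d$. For an initial gate, each positive label occurs exactly once among the sites $1,\dots,d$, and $0$ does not occur. So the records prescribe, without conflict, the set admitted by every gate. By induction on $s$, the process run with these sets and marks reproduces the chosen records. It involves finitely many cars, because $g_s=0$ for large $s$.

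Thus the histories with given $(j_s)$ correspond bijectively to families of records. The cars parked at $s$ wait only at gates that appear in the record of $s$, so their contribution to (5.1) depends only on that record.

**Step 3: one site.** Write $g=g_s$ and $\xi=\xi_s$, and let a variable $v$ count the gates of $s$.

A car entering through the $i$-th of the $g$ earlier gates waits at $g-i$ of them. So the subsets of size $b$ contribute $e_b[[g]_q]$.

Now suppose that $i+1$ cars $\ell$ are waiting and one is parked. A gate admitting $\ell$ has weight $v\xi q^i$ and restores the number to $i+1$. The other two outcomes have weights $z\xi$ and $v\xi q^i$, and they lower the number to $i$. So the passage from $i+1$ to $i$ contributes
$$\frac{z\xi+v\xi q^i}{1-v\xi q^i}.$$
By Lemma 5.1, the sum over all records is
$$\frac{(-z\xi;q)_g}{(v\xi;q)_g}=\mathsf E[z\xi[g]_q]\;\mathsf H[v\xi[g]_q].$$
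Its coefficient of $v^{j_s}$ is the factor of index $s$ in (3.1) at $u=1$. ∎

### 5.2. A recursion for $Z_r$

The idea of turning the largest label into the label $0$ comes from the pushing arguments of [8, 22].

**Proposition 5.3.** For $r,d\ge0$,
$$Z_r(x_1,\dots,x_d,x;0)=\mathsf E[zxA_r]\sum_{j\ge0}h_j[xA_r]\,Z_{r+j}(x_1,\dots,x_d;tx).$$

*Proof.* On the left side, the sites of label $0$ have weight $0$. They force $j_s=0$ and contribute the factor $1$, so we delete them. The remaining weights are
$$x,\;x_d,\dots,x_1,\;tx,\;tx_d,\dots,tx_1,\;t^2x,\dots$$
In this sequence, $g$ at a site is the sum of the $j$'s over the $d$ preceding sites (or over all preceding sites, if there are fewer). For the first $d+1$ sites, $r$ is added.

The first site has $g=r$. If it carries the number $j$, it contributes $h_j[xA_r]\,\mathsf E[zxA_r]$. The numbers $r$ and $j$ both enter $g$ for the next $d$ sites, and for no later site. Removing the first site therefore leaves (3.1) with $y=tx$ and $j_0=r+j$. ∎

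### 5.3. The initial condition

We recall the main theorem of [5], for the first power of $\nabla$.

**Theorem 5.4** (Carlsson–Mellit). Let $V=v_1+v_2+\cdots$. Then
$$\nabla e_n\Big[\frac{XV}M\Big]=\sum\frac{q^{\mathsf{dinv}}}{\prod_\kappa(q;q)_\kappa}\prod_{i=1}^nt^{m_i}x_{\ell_i}v_{b_i}.$$
The sum is over multisets of $n$ triples $(m_i,\ell_i,b_i)\in\mathbb Z_{\ge0}\times\mathbb Z_{>0}^2$, and $\kappa$ runs over the multiplicities of the distinct triples. The triples are listed so that $(-m_i,\ell_i,b_i)$ weakly increases in lexicographic order, and
$$\mathsf{dinv}=\sum_{i<j}\max\big(m_j-m_i+\mathbf 1_{\ell_i>\ell_j}+\mathbf 1_{b_i>b_j},\,0\big).$$

**Proposition 5.5.** For $X=x_1+\dots+x_d$, we have $Z_0(x_1,\dots,x_d;y)=F_0(X;y)$.

*Proof.* Apply Theorem 5.4 to the ordered alphabet $y<x_1<\dots<x_d$. A pair $(m_i,\ell_i)$ is then a site, and we call $b_i$ a *colour*.

Inspect the cases $m_i-m_j=0$, $m_i-m_j=1$ and $m_i-m_j\ge2$. They show that $\mathsf{dinv}$ counts the pairs of triples on sites $s'<s\le s'+d$ such that the triple on $s'$ has the strictly smaller colour.

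Fix the sites $s_1\le\dots\le s_n$, and let $c_s$ be the multiplicity of $s$. The $q$-multinomial coefficient counts the rearrangements of a multiset by increasing pairs. So these sites contribute
$$\prod_s\frac{\xi_s^{c_s}}{(q;q)_{c_s}}\sum_{b\in\mathbb Z_{>0}^n}q^{\mathsf{asc}(b)}v_{b_1}\cdots v_{b_n}, \tag{5.2}$$
where
$$\mathsf{asc}(b)=\#\{i<j:\ s_j-s_i\le d,\ b_i<b_j\}.$$

Standardising $b$, with equal letters numbered from right to left, preserves $\mathsf{asc}$. This expands the inner sum in Gessel's fundamental quasisymmetric functions. The total is symmetric in $V$ by Theorem 5.4, so we may apply superisation [15, Proposition 4.2]. This says that if a symmetric function $f$ is expanded in fundamental functions, then $\omega_Wf[V+W]$ has the same expansion in their super analogues, for any total order on the positive letters $V$ and the negative letters $W$.

Hence (5.2) remains valid for signed colours, provided that two equal negative colours count as an increasing pair. In the kernel $\mathsf E[XV/M]$, a positive colour of weight $v$ contributes the factor $\mathcal P_v$, and a negative colour of weight $v$ contributes $\mathcal P_{-v}^{-1}$.

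Take three colours $1<2<3$ of weights $1$, $-u$, $-zu$, with only the colour $2$ negative. Summing over the orders within each site gives
$$\big(\nabla\mathcal P_1\mathcal P_u^{-1}\mathcal P_{-zu}1\big)[X+y]=\sum\prod_{s\ge1}\frac{\xi_s^{\alpha_s}}{(q;q)_{\alpha_s}}\cdot\frac{q^{\binom{\beta_s}2}(-uq^{g_s}\xi_s)^{\beta_s}}{(q;q)_{\beta_s}}\cdot\frac{(-zuq^{g_s}\xi_s)^{\gamma_s}}{(q;q)_{\gamma_s}}.$$
Here $\alpha_s,\beta_s,\gamma_s$ are the multiplicities of the three colours at $s$, and $g_s$ is computed from $j_s=\alpha_s+\beta_s$ and $j_0=0$. Indeed, the increasing pairs on distinct sites consist of a colour $1$ or $2$ followed, within distance $d$, by a colour $2$ or $3$.

For fixed $(j_s)$, the sum over $\alpha_s+\beta_s=j_s$ equals $h_{j_s}[\xi_sA_{g_s}]$. The sum over $\gamma_s$ equals $\mathsf E[zuq^{g_s}\xi_s/(1-q)]^{-1}$.

Finally, multiply both sides by
$$\mathsf E[z(X+y)/M]=\prod_s\mathsf E[z\xi_s/(1-q)].$$
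The right side becomes $Z_0$, and the left side becomes $F_0$ by (4.9). ∎

## 6. Combinatorics of polyominoes

The correspondence below is due to [6, §6.4]. We give the argument in terms of falls, in order to fix both normalisations.

**Proposition 6.1.** There is a bijection $D\mapsto P$ from $\mathsf{PLD}_1(m,n)^{\ast n-1}$ to $\mathsf{LPP}(m+1,n)$ such that $x^P=x^D$ and
$$\mathsf{area}(P)=\mathsf{area}(D)+m+n,\qquad \mathsf{pmaj}(P)=\mathsf{pmaj}(D)+m+n.$$

*Proof.* Let $N=m+n$. The set $L_1$ and the $m$ sets containing $0$ are nonempty, so $D$ has at most $n-1$ falls. Hence all the other sets are empty, and every fall is decorated.

For $i\le N$, let the $i$-th step of the lower path go east if $L_i\ne\varnothing$ and north otherwise. Then add a final north step. On the line $x=j-1$, give the upper path north steps labelled by the positive elements of the $j$-th nonempty set.

Suppose that the lower path is at $(j,v)$ after $i$ steps, where $1\le i\le N$. Let $R_j$ be the height of the upper path over column $j$. Then $i=j+v$ and $\eta_i=R_j+j-1$, so
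$$a_i+1=R_j-v.$$
The conditions $\eta_i\ge i$ therefore say exactly that the lower path stays strictly below the upper one between the endpoints. The sets $L_i$ of Section 1.3 give the inverse map. In particular, the parking words agree, which proves the claim on pmaj.

The columns of $P$ have heights $a_i+1$, where $i$ runs over the indices with $L_i\ne\varnothing$. We have $a_1+1=|L_1|$, and $a_i+1=a_{i-1}+|L_i|$ for $i\ge2$. Summing, and using $a_N=0$, gives $\mathsf{area}(P)=\mathsf{area}(D)+N$. ∎

## 7. Putting the pieces together

### 7.1. Proof of the deformed identity

*Proof of Theorem 3.5.* Write $\mathbf x=(x_1,\dots,x_d)$, and put $\varepsilon_r=(u;q)_r(Z_r-F_r)$. By Proposition 5.5, $\varepsilon_0(\mathbf x;y)=0$ for every $d$.

Define
$$\Psi_r=\mathsf E[zxA_r]^{-1}\,\varepsilon_r(\mathbf x,x;0).$$
By Propositions 4.4 and 5.3, together with (4.7),
$$\Psi_r=\sum_{j\ge0}\frac{x^j}{(q;q)_j}\,\varepsilon_{r+j}(\mathbf x;tx). \tag{7.1}$$
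The series $\sum_jx^j/(q;q)_j$ and $\sum_jq^{\binom j2}(-x)^j/(q;q)_j$ are mutually inverse. Therefore
$$\varepsilon_r(\mathbf x;tx)=\sum_{j\ge0}\frac{q^{\binom j2}(-x)^j}{(q;q)_j}\,\Psi_{r+j}. \tag{7.2}$$
Both sums converge $x$-adically.

We claim that $\varepsilon_p(\mathbf x;0)=0$ for all $p$ and all $d$, and we argue by induction on $p$. The case $p=0$ is known. Let $p\ge1$. The induction hypothesis, applied with $d+1$ variables, gives $\Psi_j=0$ for $j<p$. So (7.2) with $r=0$ reads
$$0=\sum_{j\ge p}\frac{q^{\binom j2}(-x)^j}{(q;q)_j}\,\Psi_j .$$
The coefficient of $x^p$ shows that $\Psi_p|_{x=0}=0$. By (7.1), $\Psi_p|_{x=0}=\varepsilon_p(\mathbf x;0)$, which proves the claim.

It follows that every $\Psi_r$ vanishes. By (7.2), $\varepsilon_r(\mathbf x;tx)=0$ for all $r$. Since $t$ and $(u;q)_r$ are nonzero elements of a domain, we conclude that $Z_r=F_r$. ∎

### 7.2. Proof of the pmaj formulae

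*Proof of Theorem 3.1.* The coefficients in Theorem 3.5 are polynomials in $u$, so we may set $u=1$, which gives $U=0$. By Proposition 5.2, for every $d$ and $X=x_1+\dots+x_d$,
$$\widehat G_r=\sum_{m\ge0}\sum_{n\ge k\ge0}y^mz^k\,\Delta_{h_m}\Delta_{e_{n-k}}e_n[X[r]_q].$$

Fix $m\ge0$ and $n\ge1$. Let $G_k$ be the combinatorial side of Theorem 3.1, and put $G_{-1}=0$. Since $a_N=0$, adding $N$ to $S$ changes neither statistic. Extracting the coefficient of $y^mz^k$ in degree $n$ therefore gives
$$G_k+G_{k-1}=\Delta_{h_m}\big(\Delta'_{e_{n-k-1}}+\Delta'_{e_{n-k}}\big)e_n[X[r]_q].$$
As $\Delta'_{e_n}=0$ in degree $n$, the theorem follows by induction on $k$. ∎

*Proof of Theorem 3.2.* Take $r=1$ and $k=n-1$ in Theorem 3.1, and apply Proposition 6.1. ∎

## Appendix. Proof of the elementary lemma

Let $f_g(\alpha,\beta)$ be the left side of Lemma 5.1. Clearly $f_0=1$. For $g\ge1$, the identity
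$$e_b[[g]_q]=e_b[[g-1]_q]+q^{g-1}e_{b-1}[[g-1]_q]$$
gives
$$f_g(\alpha,\beta)=f_{g-1}(\alpha,\beta)+q^{g-1}\frac{\alpha+\beta}{1-\beta}\,f_{g-1}(\alpha,q\beta).$$
By induction on $g$, the right side equals
$$\frac{(-\alpha;q)_{g-1}}{(\beta;q)_g}\Big(1-\beta q^{g-1}+q^{g-1}(\alpha+\beta)\Big)=\frac{(-\alpha;q)_g}{(\beta;q)_g}.\qquad ∎$$
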